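\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\rv}{\rho_{\rm vac}}
\newcommand{\rL}{\rho_\Lambda}
\newcommand{\xib}{\overline{\xi}}
\newcommand{\xe}{\xi_{\rm eff}}
\newcommand{\ze}{\zeta_{\rm eff}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{Renormalized $\rv$ without $m^4$ terms for interacting fields:\\
the running to all orders and the Standard Model at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum energy density $\rv$ of a quantum field in curved spacetime depends on the renormalization point $M$. Moreno-Pulido and Sol\`a Peracaula showed that, with an off-shell adiabatic subtraction, this dependence starts at order $H^2$ in the Hubble rate and has no term $\sim m^4$. Their result and its later extensions concern free fields of spin $0$ and $1/2$. Here we extend the subtraction, in a gauge-invariant way, to renormalizable theories of scalars, fermions and gauge bosons, including the Higgs mechanism. To all orders of perturbation theory the running is free from $m^4$ terms, for any background metric and quantum state. In cosmological spacetime it is governed by two functions of $M$, which we compute through two loops for the Standard Model with its three gauge couplings, the Higgs self-coupling and the top Yukawa coupling. The result is far from the sum over free species. The coefficient of the non-minimal coupling $\xi$ is about $70$ instead of $1$, and at $\xi=1/6$ the running has the opposite sign. In the $O(N)$ model we also sum the large logarithms produced by the scale setting $M=H$. The factor $\ln(m^2/H^2)$ of the running vacuum model is replaced by a fractional power of the logarithm for $N<4$ and by $\ln\ln(m^2/H^2)$ for $N=4$, and it saturates for $N>4$.
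\end{abstract}

\noindent{\it Keywords:} Cosmology, Vacuum Energy, Quantum Field Theory in Curved Spacetime.

\section{Introduction}\label{sec:intro}

The accelerated expansion of the universe is well described by a vacuum energy density (VED) of order $10^{-47}\,{\rm GeV}^4$. In quantum field theory (QFT), a particle of mass $m$ contributes an amount $\sim m^4$, and the Higgs condensate of the Standard Model (SM) contributes about $10^{8}\,{\rm GeV}^4$. This is the cosmological constant problem~\cite{Weinberg89}. Renormalization cannot predict the value of the VED, but it does determine how the renormalized VED changes from one scale to another. One may then ask whether that change also involves quartic powers of the masses.

Moreno-Pulido and Sol\`a Peracaula answered this question for a free scalar field with non-minimal coupling $\xi$ in spatially flat Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) spacetime~\cite{MS21,MS20}. They subtracted the adiabatic orders $0$ to $4$ of the energy-momentum tensor (EMT) at an off-shell mass $M$, a device also used in~\cite{Ferreiro}, and found
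\begin{equation}\label{free}
\rv(M)-\rv(M_0)=\frac{3\xib H^2}{16\pi^2}\left[M^2-M_0^2-m^2\ln\frac{M^2}{M_0^2}\right]+\frac{9\xib^2X}{16\pi^2}\ln\frac{M^2}{M_0^2}\,,
\end{equation}
where $\xib\equiv\xi-1/6$ and $X\equiv\dot H^2-2H\ddot H-6H^2\dot H$. With the scale setting $M=H$, this formula underlies the running vacuum model (RVM). The calculation has since been carried to sixth adiabatic order and recast in terms of the effective action~\cite{MS22}, extended to free Dirac fields~\cite{MSC23}, and applied to inflation and to exact de Sitter spacetime~\cite{SMG25,SGM26}. Gauge fields and interactions are listed as missing in~\cite{MSC23}, and the recent review~\cite{Sola26} still performs the calculation without a scalar potential. To our knowledge the off-shell running has not been computed in an interacting theory.

There are two reasons why interactions need not be a small correction. First, the masses of the SM come from a condensate that itself responds to curvature. Second, at $M=H$ the couplings are multiplied by $\ln(m^2/H^2)$, which is $200$ or more today.

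Much is known about interacting fields in curved spacetime in other schemes~\cite{BOS}. The gravitational action induced by symmetry breaking is discussed in~\cite{Shapiro08}, the one-loop SM potential is given in~\cite{Markkanen}, and a mass-dependent running of the Higgs vacuum energy is studied in~\cite{Antipin}. Two-loop counterterms of general gauge theories were obtained in~\cite{JackCurved}. What we add is the off-shell scheme for such theories, the all-order version of Eq.~\eqref{free}, and its coefficients through two loops.

In Sec.~\ref{sec:EMT} we specify the theories considered, and in Sec.~\ref{sec:offshell} we define the subtraction. Sec.~\ref{sec:VED} derives the running of the VED to all orders. The one-loop and two-loop coefficients are computed in Secs.~\ref{sec:one} and \ref{sec:two}. Sec.~\ref{sec:RVM} deals with the consequences for the RVM, and Sec.~\ref{sec:concl} contains the conclusions. Conventions and formulas taken from the literature are collected in the Appendix.

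\section{Energy-momentum tensor for interacting matter fields}\label{sec:EMT}

We consider an anomaly-free renormalizable theory of scalars, fermions and gauge bosons on a classical metric. The gravitational Lagrangian is
\begin{equation}\label{Lgrav}
\mathcal L_{\rm grav}=-\rL+\tfrac12\cM^2R+\alpha R^2+\alpha_C\,C^2 ,\qquad \cM^2\equiv\frac1{8\pi G}\,,
\end{equation}
where $C^2$ is the square of the Weyl tensor. The Euler density and $\Box R$ are understood. We work in the loop expansion, with loop factor $\kappa\equiv1/(16\pi^2)$, around a minimum of the scalar potential. The minimum may break the gauge symmetry. We assume that each physical field either has a nonzero tree-level mass there or is kept massless by a gauge, chiral or shift symmetry.

We regularize in $n=4-2\epsilon$ dimensions and define the matter couplings by $\MS$ subtraction at a fixed scale $\mu$. This scale only labels the theory and should not be confused with $M$. Let $W$ be the vacuum functional, namely the sum of the classical contribution of the condensate and all connected vacuum graphs. It is independent of the gauge fixing, since no sources are coupled to the matter fields~\cite{Nielsen}. We denote by $\langle T_{\mu\nu}\rangle$ the expectation value of the complete EMT, condensate included.

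Let $m$ be one of the masses of the theory. We embed the theory in a family labelled by $s>0$, in which
\begin{equation}\label{family}
\text{every matter parameter of mass dimension $d$ is multiplied by }(s/m^2)^{d/2}.
\end{equation}
The physical theory is the member $s=m^2$. All members have the same gauge symmetry and the same pattern of symmetry breaking. The rescaling commutes with renormalization, because the bare parameters are polynomials in the dimensionful renormalized ones and are homogeneous in mass dimension.

We use the renormalization theorem in curved spacetime~\cite{BOS,Lavrov} in the following form. At every loop order, once the matter parameters (non-minimal couplings included) are renormalized, the remaining divergences of $W$ and $\langle T_{\mu\nu}\rangle$ are removed by counterterms of the form \eqref{Lgrav}. These are polynomial in the dimensionful parameters and are the same for all admissible (Hadamard) states. Along the family \eqref{family}, the vacuum counterterms and their finite ambiguities therefore read
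\begin{equation}\label{amb}
q_0\,s^2+q_1\,sR+q_2R^2+q_3C^2,\qquad q_j\ \text{independent of }s .
\end{equation}

Integrating out the massive modes, that is, expanding all graphs in derivatives of the metric, gives the local Lagrangian
\begin{equation}\label{Lind}
\mathcal L_W(s)=-E(s)+\tfrac12F(s)R+A(s)R^2+B(s)C^2+\dots ,
\end{equation}
where the dots denote adiabatic orders six and higher. If all fields are massive, \eqref{Lind} is the adiabatic expansion of $W$. Otherwise it is the purely gravitational part of the low-energy theory of the massless fields. That theory has no matter parameter of positive mass dimension, so it cannot renormalize the operators $1$ and $R$. Hence $E$ and $F$ are infrared finite. The coefficients $A$ and $B$ are then defined by $\MS$ subtraction in the low-energy theory, again at the scale $\mu$.

By dimensional analysis, the $j$-loop terms of $E/s^2$, $F/s$, $A$ and $B$ are polynomials of degree at most $j$ in
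\begin{equation}
L\equiv\ln(s/\mu^2).
\end{equation}

\section{Off-shell renormalization of the EMT}\label{sec:offshell}

\subsection{The scale $M$ in a gauge theory}

In~\cite{MS21,MS20} one writes $m^2=M^2+\Delta^2$, assigns adiabatic order two to $\Delta^2$, and subtracts all terms up to order four. An auxiliary mass inserted by hand in each propagator would violate gauge invariance. We expand instead around the member $s=M^2$ of the family \eqref{family}, which is a consistent gauge theory. Setting $s=M^2+\Delta^2$ in \eqref{Lind} and keeping the orders $0$ to $4$, we get
\begin{equation}\label{Lsub}
\mathcal L^{(0-4)}(M)=-E_M+\tfrac12F_MR+A(M^2)R^2+B(M^2)C^2,
\end{equation}
with
\begin{equation}\label{Taylor}
E_M=E(M^2)+\Delta^2E'(M^2)+\tfrac12\Delta^4E''(M^2),\qquad F_M=F(M^2)+\Delta^2F'(M^2).
\end{equation}
Primes on these functions denote $d/ds$. We subtract \eqref{Lsub} from the vacuum functional of the physical theory. Varying with respect to the metric gives
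\begin{equation}\label{Tren}
\langle T_{\mu\nu}\rangle_{\rm Ren}(M)=\langle T_{\mu\nu}\rangle+E_M\,g_{\mu\nu}+F_M\,G_{\mu\nu}+2A(M^2)H^{(1)}_{\mu\nu}+2B(M^2)H^{(C)}_{\mu\nu},
\end{equation}
where $H^{(1)}_{\mu\nu}$ and $H^{(C)}_{\mu\nu}$ are the variations of $R^2$ and $C^2$.

The Taylor polynomials \eqref{Taylor} reproduce a term $s^2$ in $E$ and a term $s$ in $F$ exactly. Any contribution of the form \eqref{amb} therefore cancels between the first term of \eqref{Tren} and the others. It follows that \eqref{Tren} does not depend on the vacuum counterterms. It is finite when they are chosen minimally, so it is finite for every choice, including none at all. Thus the subtraction \eqref{Lsub} by itself removes the vacuum divergences at every loop order.

\subsection{The free field as a special case}

For the scalar of~\cite{MS21} we have, modulo \eqref{amb},
\begin{equation}\label{freeEFA}
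E=\tfrac14\kappa\,s^2L,\qquad F=-\kappa\,\xib\,sL,\qquad A=-\tfrac14\kappa\,\xib^2L .
\end{equation}
Let $u^\mu$ be the comoving four-velocity in FLRW spacetime. In the adiabatic vacuum, \eqref{Tren} gives
\begin{equation}
\begin{split}
\langle T_{\mu\nu}\rangle_{\rm Ren}u^\mu u^\nu={}&\frac{1}{128\pi^2}\left(-M^4+4m^2M^2-3m^4+2m^4\ln\frac{m^2}{M^2}\right)\\
&-\frac{3\xib H^2}{16\pi^2}\left(m^2-M^2-m^2\ln\frac{m^2}{M^2}\right)-\frac{9\xib^2X}{16\pi^2}\ln\frac{m^2}{M^2}+\dots
\end{split}
\end{equation}
This is the renormalized zero-point energy obtained in~\cite{MS21} from the WKB modes. Our prescription is therefore an extension of theirs.

\section{Renormalized vacuum energy density}\label{sec:VED}

\subsection{Running to all orders. Cancellation of the $m^4$ terms}

The terms removed from $W$ must be added to \eqref{Lgrav}, so that the total action is unchanged. This defines the running couplings
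\begin{equation}
\rL(M)=\rL+E_M,\qquad \cM^2(M)=\cM^2+F_M,\qquad \alpha(M)=\alpha+A(M^2),
\end{equation}
and likewise $\alpha_C(M)$. When \eqref{Taylor} is differentiated with respect to $M$ at fixed $m$, all terms cancel except the one with the highest derivative:
\begin{equation}\label{betas}
M\frac{d\rL(M)}{dM}=M^2E'''(M^2)\,(m^2-M^2)^2,\qquad M\frac{d\cM^2(M)}{dM}=2M^2F''(M^2)\,(m^2-M^2).
\end{equation}
The parameter $\rL(M)$ does run with $m^4$. As in~\cite{MS21}, however, the vacuum EMT is the combination $T^{\rm vac}_{\mu\nu}(M)=-\rL(M)g_{\mu\nu}+\langle T_{\mu\nu}\rangle_{\rm Ren}(M)$, and $E_M$ drops out of it:
\begin{equation}\label{Tvac}
T^{\rm vac}_{\mu\nu}(M)=-\rL\,g_{\mu\nu}+\langle T_{\mu\nu}\rangle+F_M\,G_{\mu\nu}+2A(M^2)H^{(1)}_{\mu\nu}+2B(M^2)H^{(C)}_{\mu\nu}.
\end{equation}
The first two terms are independent of $M$. In terms of the dimensionless functions
\begin{equation}\label{defs}
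\xe(s)\equiv-\frac{s\,F''(s)}{\kappa}\,,\qquad \ze(s)\equiv-\frac{4s\,A'(s)}{\kappa}\,,
\end{equation}
which are insensitive to \eqref{amb}, we obtain
\begin{equation}\label{tensorlaw}
M\frac{dT^{\rm vac}_{\mu\nu}}{dM}=2\kappa\,\xe(M^2)\,(M^2-m^2)\,G_{\mu\nu}-\kappa\,\ze(M^2)\,H^{(1)}_{\mu\nu}+4M^2B'(M^2)\,H^{(C)}_{\mu\nu}.
\end{equation}
We have neither expanded $\langle T_{\mu\nu}\rangle$ nor used Einstein's equations. Hence \eqref{tensorlaw} holds for every metric and every admissible state, at any loop order.

In FLRW spacetime $H^{(C)}_{\mu\nu}=0$. With $\rv=T^{\rm vac}_{\mu\nu}u^\mu u^\nu$ and Eq.~\eqref{FLRW} of the Appendix, integration of \eqref{tensorlaw} yields
\begin{equation}\label{main}
\boxed{\ \rv(M)-\rv(M_0)=\frac{3H^2}{16\pi^2}\int_{M_0^2}^{M^2}\!ds\left(1-\frac{m^2}{s}\right)\xe(s)+\frac{9X}{16\pi^2}\int_{M_0^2}^{M^2}\frac{ds}{s}\,\ze(s)\ }
\end{equation}
This is the all-order version of \eqref{free}, which is recovered for $\xe=\xib$ and $\ze=\xib^2$. The right-hand side vanishes with the curvature, so no term $\sim m^4$ appears, either from loops or from the condensate. We write
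\begin{equation}
\xe=\xe^{(1)}+\kappa\,\xe^{(2)}+\dots,\qquad \ze=\ze^{(1)}+\kappa\,\ze^{(2)}+\dots,
\end{equation}
where the $j$-loop terms are polynomials in $L$ of degree at most $j-1$.

\subsection{Exact dependence on the non-minimal coupling}\label{sec:xidep}

Suppose now that the symmetries allow a single scalar bilinear $\cO$, and that its coefficient is the only dimensionful parameter:
\begin{equation}\label{pot}
V=(m_\Phi^2+\xi R)\,\cO+\lambda\,\cO^2,\qquad m_\Phi^2=c\,s .
\end{equation}
For the symmetric $O(N)$ model, $\cO=\frac12\phi_a\phi_a$ and $c=1$. For the SM, $\cO=\Phi^\dagger\Phi$ and we take $c=-1/2$, so that $m$ is the tree-level Higgs mass.

The action and its counterterms depend on $m_\Phi^2$ and $\xi$ only through $m_\Phi^2+\xi R$. A shift $\delta\xi$ is thus the same as a shift $\delta s=R\,\delta\xi/c$. Gradients of this $\delta s$ contribute to \eqref{Lind} only total derivatives and terms of order six or more. Comparing powers of $R$, we find
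\begin{equation}\label{shift}
\partial_\xi E=0,\qquad \partial_\xi F=-\frac2c\,E',\qquad \partial_\xi A=\frac1{2c}\,F' .
\end{equation}
Therefore, to all orders,
\begin{equation}\label{xirel}
\frac{\partial\xe}{\partial\xi}=\frac{2}{c\,\kappa}\,sE'''(s),\qquad \frac{\partial\ze}{\partial\xi}=\frac2c\,\xe .
\end{equation}
So $\xe$ is linear in $\xi$, with a slope fixed by the vacuum energy in flat spacetime. Once $\xe$ is known, $\ze$ has to be computed at only one value of $\xi$.

\section{One-loop running: gauge bosons and the Higgs mechanism}\label{sec:one}

We return to a general theory. At tree level $F\propto s$ and $A$ is constant, so neither contributes to \eqref{defs}. At one loop we need the fluctuation determinants at the classical minimum, and for the coefficients in \eqref{Lind} we may take $R$ constant. The potential contains the non-minimal couplings, so its minimum depends on $R$. The same is true of the squared masses,
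\begin{equation}
m_i^2(R)=r_i\,s+w_i\,R+O(R^2/s).
\end{equation}
For a scalar, $m_i^2(R)$ includes the non-minimal term. Let $\ell_i\equiv\ln(r_is/\mu^2)$. The part of the heat-kernel formula \eqref{heat} linear in $R$ gives
\begin{equation}\label{Fbare}
F_{\rm 1\,loop}=-\kappa\,s\sum_i r_i\,(\sigma_i+n_iw_i)\left(\ell_i-1-\frac1\epsilon\right).
\end{equation}
Here $(n_i,\sigma_i)$ equals $(1,-\frac16)$ for a real scalar, $(-4,-\frac13)$ for a Dirac fermion and $(3-2\epsilon,\frac12+\frac\epsilon3)$ for a massive vector. From \eqref{defs},
\begin{equation}\label{xi1gen}
\xe^{(1)}=\sum_i r_i\,(\sigma_i+n_iw_i),
\end{equation}
where from now on $n_i$ and $\sigma_i$ are taken at $\epsilon=0$. A free scalar has $w=\xi$ and gives $\xib$. A free Dirac field gives $-1/3$. These are the cases treated in~\cite{MS21,MSC23}. A free massive vector gives $+1/2$.

In the SM we keep the gauge couplings $g_3,g,g'$ and the top Yukawa coupling $y$, and treat the other fermions as massless. The minimum is at $2\cO=v^2=(s-2\xi R)/(2\lambda)$. All squared masses are proportional to $v^2$, so $w_i=-2\xi r_i$. With charges and colours included, the data are
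\begin{equation}\label{table}
\begin{array}{c|cccc}
i & h & t & W & Z\\ \hline
r_i & 1 & y^2/4\lambda & g^2/8\lambda & (g^2+g'^2)/8\lambda\\
n_i & 1 & -12 & 6 & 3\\
\sigma_i & -1/6 & -1 & 1 & 1/2\\
d_i & 4/3 & 4/3 & 2 & 2\\
e_i & 1 & 1 & 1/3 & 1/3
\end{array}
\end{equation}
The last two rows will be derived in Sec.~\ref{sec:SM2}. Defining $\Sigma_1\equiv\sum_i\sigma_ir_i$ and $\Sigma_2\equiv\sum_in_ir_i^2$, we have $\xe^{(1)}=\Sigma_1-2\xi\Sigma_2$. In terms of the masses,
\begin{equation}\label{xi1SM}
m_h^2\,\xe^{(1)}=-\frac{m_h^2}{6}-m_t^2+m_W^2+\frac{m_Z^2}{2}+2\xi\,\frac{12m_t^4-6m_W^4-3m_Z^4-m_h^4}{m_h^2}\,.
\end{equation}
A sum over free species with fixed masses would have $\xi m_h^2$ in place of the last term. The difference arises because curvature displaces the condensate, which changes the zero-point energy of every massive particle.

At $\xi=0$, the Higgs boson and each of the three massive vectors contribute $1/36$ to $\ze^{(1)}$, and the fermions do not contribute (see the Appendix). Integrating \eqref{xirel} in $\xi$, we find
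\begin{equation}\label{zeta1SM}
\ze^{(1)}=\tfrac19-4\xi\,\Sigma_1+4\xi^2\,\Sigma_2 .
\end{equation}

\section{Two-loop running}\label{sec:two}

Only the logarithms of $F$ and $A$ enter \eqref{defs}. At two loops they are fixed by the one-loop finite parts and the two-loop renormalization group (RG) functions. We first show that, in a suitable scheme, all the RG functions needed are those of flat spacetime. In this section the theory is of the type \eqref{pot}, with real diagonal Yukawa couplings and no $\theta$ terms, so that CP is conserved.

\subsection{Curvature counterterms from flat spacetime}\label{sec:ct}

Let $m_{\Phi B}^2=Z_m m_\Phi^2$ be the bare mass, and let $Z_\Lambda m_\Phi^4$ be the flat-space counterterm of $\rL$. We define
\begin{equation}
\mu\frac{dm_\Phi^2}{d\mu}=\gamma\,m_\Phi^2,\qquad \mu\frac{d\rL}{d\mu}=b\,m_\Phi^4,\qquad \mu\frac{d\lambda}{d\mu}=\beta,
\end{equation}
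with $\gamma=\kappa\gamma_1+\kappa^2\gamma_2+\dots$, and similarly for $b$ and $\beta$. In curved spacetime we take
\begin{equation}\label{scheme}
\xi_B=\frac{n-2}{4(n-1)}+Z_m\,\xib,\qquad \mathcal L_{\rm ct}=-\mu^{-2\epsilon}Z_\Lambda\,(m_\Phi^2+\xib R)^2 .
\end{equation}
This fixes the definition of $\xi$ in what follows. We shall show that no further counterterms $R\cO$, $m_\Phi^2R$ or $R^2$ are needed through two loops.

For $\phi^4$ theory this is a classic result~\cite{Collins}, and for gauge theories it is closely related to~\cite{FreedmanWeinberg,JackCurved}. We give a derivation because the precise scheme matters below. It uses the method of position-dependent couplings of Jack and Osborn~\cite{JackOsborn}.

The term $\xib R$ can be absorbed in a position-dependent $m_\Phi^2(x)$, so we may set $\xib=0$. The three counterterms in question can be read off on metrics $e^{2\omega(x)}\eta_{\mu\nu}$, at first and second order in $\omega$. The Weyl tensor vanishes on these metrics, and the integral of the Euler density starts at third order. A Weyl rescaling of the fields turns the bare action into a flat one with parameters
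\begin{equation}
g_Be^{\epsilon\omega},\qquad y_Be^{\epsilon\omega},\qquad \lambda_Be^{2\epsilon\omega},\qquad m_{\Phi B}^2e^{2\omega}.
\end{equation}
These are the bare values of a finite mass parameter and of finite local couplings $g^I(x)$, namely the $n$-dimensional running couplings at the scale $\mu e^{-\omega(x)}$. Hence
\begin{equation}\label{gradg}
\partial_\nu g^I=-\hat\beta^I\partial_\nu\omega,\qquad \hat\beta^I=O(\epsilon)+O(\kappa).
\end{equation}

A flat theory with local couplings becomes finite when one adds counterterms containing derivatives of the $g^I$~\cite{JackOsborn}. Our action lacks these terms. It suffices to show that, on the configuration \eqref{gradg}, they are $O(\epsilon)$ at order $\kappa$ and finite at order $\kappa^2$. Leaving them out then produces no pole through two loops.

The coefficients of these counterterms are at worst $\kappa/\epsilon$ and $\kappa^2/\epsilon^2$, and each differentiated coupling supplies a factor $\hat\beta$. Terms with two or more differentiated couplings therefore meet the requirement. After integration by parts, the terms with a single one are
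\begin{equation}\label{danger}
\delta_I\,\Box g^I\,\cO\qquad\text{and}\qquad \chi_I\,\Box g^I\,m_\Phi^2 .
\end{equation}
Products of $\partial_\nu g^I$ with currents are excluded by CP and the flavour symmetries. We must show that $\delta_I$ and $\chi_I$ have no pole at one loop and no double pole at two loops.

At one loop $\chi_I=0$, because the only vacuum graph that contains $m_\Phi^2$ is a scalar loop with no couplings. To find $\delta_I$, consider the scalar two-point function, with outgoing momenta $p_1,p_2$ and one insertion of $\delta g^I$ carrying momentum $q=p_1+p_2$. Its momentum-dependent pole is a combination of $p_1^2+p_2^2$ and $q^2$. The first structure is removed by the local rescaling of the field, so $\delta_I$ is given by the pole at $p_1^2=p_2^2=0$. There are three cases.

For the quartic coupling, the graph does not depend on the momenta. For a Yukawa coupling, the divergence of the fermion loop is proportional to $|\partial(y\Phi)|^2$. Its term linear in $\delta y$ is proportional to $p_1^2+p_2^2$.

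For a gauge coupling, we normalize the gauge field so that the coupling multiplies only its kinetic term. Up to a group factor, the graphs sum to $\int d^nk_1\,V^{\mu\nu}N_{\mu\nu}/(k_1^2k_2^2)$, with $k_1+k_2=q$ and, in Euclidean notation,
\begin{equation}
V^{\mu\nu}=k_1\!\cdot\!k_2\,\delta^{\mu\nu}-k_2^\mu k_1^\nu,\qquad
N_{\mu\nu}=2\delta_{\mu\nu}+\left[\frac{(2p_1-k_1)_\mu(2p_2-k_2)_\nu}{(k_1-p_1)^2}+(p_1\leftrightarrow p_2)\right].
\end{equation}
The vertex $V^{\mu\nu}$ is transverse, so this holds in any covariant gauge. In four dimensions the first term of $N_{\mu\nu}$ gives $6k_1\!\cdot\!k_2=3(q^2-k_1^2-k_2^2)$, which is $3q^2$ up to scaleless integrals. With $l=k_1-p_1$, the second term gives
\begin{equation}
\frac{4}{l^2}\left[(l\!\cdot\!p_1)(l\!\cdot\!p_2)-\tfrac12q^2l^2\right]\ \longrightarrow\ 4\left(\tfrac18-\tfrac12\right)q^2=-\tfrac32\,q^2
\end{equation}
after averaging over directions at large $l$. The crossed term gives the same. The pole is thus proportional to $3-\frac32-\frac32=0$.

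Hence, to first order in $\delta g^I(x)$, the one-loop counterterms and the one-loop RG flow contain no derivatives of the couplings. By 't Hooft's pole relations~\cite{tHooft}, the two-loop double poles are proportional to the derivative of the one-loop counterterms along the one-loop flow. They cannot contain the terms \eqref{danger} either. This completes the argument.

It follows from \eqref{scheme} that, through two loops,
\begin{equation}\label{RGcurved}
\mu\frac{d\xi}{d\mu}=\gamma\,\xib,\qquad \mu\frac{d\cM^2}{d\mu}=-4b\,\xib\,m_\Phi^2,\qquad \mu\frac{d\alpha}{d\mu}=-b\,\xib^2 .
\end{equation}
The same argument without scalars shows that a low-energy theory of massless fermions and gauge bosons does not renormalize $R^2$ at this order.

\subsection{General two-loop formula}

Write $F=sf$ with $f=f_0+\kappa f_1+\kappa^2f_2$. Let $\cD=\kappa\cD_1+\kappa^2\cD_2$ be the RG derivative acting on the dimensionless couplings, $\xi$ included, at fixed $L$. For each member of the family, $\cM^2+F$ and $\alpha+A$ are independent of $\mu$. Since $\mu\,dL/d\mu=\gamma-2$, Eq.~\eqref{RGcurved} implies
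\begin{equation}\label{RGf}
(2-\gamma)\,\partial_Lf=-4c\,b\,\xib+(\cD+\gamma)f,\qquad (2-\gamma)\,\partial_LA=-b\,\xib^2+\cD A .
\end{equation}
Set $S\equiv-\partial_Lf/\kappa=S_1+\kappa S_2$, so that $\xe=S+\partial_LS$. The first equation gives
\begin{equation}
S_1=P_1,\qquad S_2=P_2+\tfrac12\gamma_1S_1-\tfrac12(\cD_1+\gamma_1)f_1,\qquad P_j\equiv2c\,b_j\xib-\tfrac12(\cD_j+\gamma_j)f_0 .
\end{equation}
Only $f_1$ depends on $L$ here, and $\partial_Lf_1=-S_1$. We obtain $\xe^{(1)}=P_1$ and
\begin{equation}\label{master}
\xe^{(2)}=P_2+\tfrac12\gamma_1\,\xe^{(1)}+\tfrac12(\cD_1+\gamma_1)\left(\xe^{(1)}-f_1\right).
\end{equation}

In the $O(N)$ model, $f_0=0$, $b_1=N/2$, $b_2=0$ and $\gamma_1=2(N+2)\lambda$. We use \eqref{Fbare} with $w=\xi_B=\xi-\epsilon/18+\dots$, which gives $f_1=-N[\xib(L-1)+\frac1{18}]$. Then
\begin{equation}\label{ON}
\xe=N\xib+\kappa\lambda\,N(N+2)\left[\xib\,(2L+1)+\tfrac1{18}\right]+O(\kappa^2).
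\end{equation}

\subsection{The Standard Model}\label{sec:SM2}

Now $F=-\xi v^2$ and $A=\xi^2/(4\lambda)$ at tree level, with $v^2=s/(2\lambda)$. Thus $f_0=-\xi/(2\lambda)$ and
\begin{equation}\label{Pj}
P_j=-b_j\,\xib+\frac{\gamma_j\,(\xi+\xib)}{4\lambda}-\frac{\xi\,\beta_j}{4\lambda^2}\,.
\end{equation}
The one-loop functions listed in the Appendix can be written as
\begin{equation}\label{ident}
b_1=2,\qquad \gamma_1=8\lambda(1-3\Sigma_1),\qquad \beta_1=2\lambda\gamma_1+8\lambda^2(\Sigma_2-1).
\end{equation}
They give $P_1=\Sigma_1-2\xi\Sigma_2$, in agreement with the heat-kernel result \eqref{xi1SM}.

To find $f_1$ we add the bare tree term $-\xi_Bs_B/(2\lambda_B)$ to \eqref{Fbare}, with $w_i=-2\xi_Br_i$. The counterterms are $s_B=s(1+\kappa\gamma_1/2\epsilon)$ and $\lambda_B=\lambda+\kappa\beta_1/2\epsilon$, up to powers of $\mu^\epsilon$. Products of poles with $O(\epsilon)$ terms leave two kinds of finite remainder.

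First, the $\epsilon$-dependence of $\sigma_i$ and $n_i$ for vectors turns $\ell_i-1$ into $\ell_i-\frac53$ and $\ell_i-\frac13$, respectively. Second, the term $-\epsilon/18$ in $\xi_B$ adds
\begin{equation}
\frac{\gamma_1-\beta_1/\lambda}{72\lambda}+\frac{\Sigma_2}{9}=\frac{\Sigma_1}{3}\,,
\end{equation}
where the two pieces come from the tree term and the loop, and we used \eqref{ident}. Altogether,
\begin{equation}\label{f1}
f_1=-\sum_i\sigma_ir_i\,(\ell_i-d_i)+2\xi\sum_in_ir_i^2\,(\ell_i-e_i),
\end{equation}
with $d_i$ and $e_i$ as in \eqref{table}.

Let $\theta_i\equiv\gamma_1+\cD_1\ln r_i$ be the one-loop anomalous dimension of $m_i^2$, given explicitly in \eqref{thetas}. For any constant $a$,
\begin{equation}
\begin{split}
(\cD_1+\gamma_1)\left[r_i(\ell_i+a)\right]&=r_i\left[\theta_i(\ell_i+a)+\theta_i-\gamma_1\right],\\
(\cD_1+\gamma_1)\left[\xi r_i^2(\ell_i+a)\right]&=r_i^2\left[\left(2\xi\theta_i-\tfrac16\gamma_1\right)(\ell_i+a)+\xi(\theta_i-\gamma_1)\right].
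\end{split}
\end{equation}
Substituting in \eqref{master}, we arrive at the two-loop coefficient of the $H^2$ running in the SM:
\begin{equation}\label{xi2SM}
\boxed{\begin{aligned}
\xe^{(2)}={}&P_2+\frac12\sum_i\sigma_ir_i\,\theta_i\,(\ell_i+2-d_i)+\frac{\gamma_1}{6}\sum_in_ir_i^2\,(\ell_i+1-e_i)\\
&-\xi\sum_in_ir_i^2\,\theta_i\,(2\ell_i+3-2e_i)
\end{aligned}}
\end{equation}

For $\ze^{(2)}$ it is enough to work at $\xi=0$. There the one-loop term of $A$ is
\begin{equation}
A_1=-\tfrac1{144}(\ell_h+2\ell_W+\ell_Z)+\text{const}.
\end{equation}
The constant is a pure number. Indeed, the term $-\epsilon/18$ in $\xi_B$ contributes $\gamma_1/(432\lambda)$ through the tree term and $\Sigma_1/18$ through the loop, and these add up to $1/54$ by \eqref{ident}. Also at $\xi=0$, the operator $\cD$ annihilates the tree term, and \eqref{shift} and \eqref{f1} give $\partial_\xi A_1=\sum_i\sigma_ir_i(\ell_i+1-d_i)$. The second equation in \eqref{RGf} then reads, at order $\kappa^2$,
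\begin{equation}
2\,\partial_LA_2=-\frac{\gamma_1+b_2}{36}-\frac{\gamma_1}{6}\,\partial_\xi A_1-\frac{2\theta_W+\theta_Z-3\gamma_1}{144}\,.
\end{equation}
Using $\ze^{(2)}=-4\partial_LA_2$ and restoring $\xi$ with \eqref{xirel}, we find
\begin{equation}\label{zeta2SM}
\ze^{(2)}=\frac{b_2}{18}+\frac{\theta_h+2\theta_W+\theta_Z}{72}+\frac{\gamma_1}{3}\sum_i\sigma_ir_i\,(\ell_i+1-d_i)-4\int_0^\xi d\xi'\,\xe^{(2)}(\xi').
\end{equation}
Equations \eqref{xi1SM}, \eqref{zeta1SM}, \eqref{xi2SM} and \eqref{zeta2SM} determine the whole right-hand side of \eqref{main} through two loops.

\subsection{Checks and size of the result}

In the $O(N)$ model the only two-loop vacuum graph is the figure eight. Together with its counterterms it contributes $-\frac14\lambda N(N+2)D^2$ to $\mathcal L_W$, where
\begin{equation}
D=\kappa\left[s(L-1)+R\left(\xib L+\tfrac1{18}\right)+\dots\right]
\end{equation}
is the subtracted propagator at coincident points. Hence $f_2=-\lambda N(N+2)(L-1)(\xib L+\frac1{18})$, and \eqref{defs} reproduces \eqref{ON}.

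For the SM, take the limit $g,g'\to0$ and write $r=r_t$, $\ell=\ell_t$. Equation \eqref{xi2SM} becomes
\begin{equation}\label{gaugeless}
\begin{split}
\xe^{(2)}={}&g_3^2\left[r\left(8\ell-\tfrac43\right)-64\,\xi r^2(6\ell+1)\right]\\
&+\lambda\left[\tfrac{11}6+\tfrac{20}3r+5r^2-32r^3+(1+2r)L+6r(1-5r-16r^2)\,\ell\right]\\
&+\lambda\xi\left[36+24r-240r^2-336r^3+1152r^4-24(1+2r)L+288r^2(8r^2+r-1)\,\ell\right].
\end{split}
\end{equation}
By \eqref{xirel}, the terms with $\xi$ must also follow from the flat-space effective potential. Its two-loop part for a heavy top is~\cite{Martin13}
\begin{equation}
V_2=r^2s^2\left[4g_3^2\,(6\ell^2-16\ell)+3y^2\left(-\tfrac32\ell^2+8\ell\right)+\text{const}\right].
\end{equation}
The one-loop displacement of the minimum adds $-144\lambda r^4s^2(\ell-1)^2$ to the two-loop vacuum energy. Applying $-4s\,d^3/ds^3$ to the sum gives
\begin{equation}
-64g_3^2r^2(6\ell+1)+\lambda r^3(288\ell-336)+\lambda r^4(2304\ell+1152).
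\end{equation}
These are the $\xi g_3^2$, $\xi\lambda r^3$ and $\xi\lambda r^4$ terms of \eqref{gaugeless}.

To see the size of the effect we use the $\MS$ parameters of~\cite{MartinRobertson} at $\mu=173.1$ GeV: $\lambda=0.12711$, $y=0.93558$, $g_3=1.1666$, $g=0.64822$, $g'=0.35761$ and $m_\Phi^2=-(93.36\,{\rm GeV})^2$. They give $\Sigma_1\simeq-1.21$, $\Sigma_2\simeq-32.7$, $(\theta_h,\theta_t,\theta_W,\theta_Z)\simeq(4.7,\,13.4,\,26.9,\,27.9)$ and $P_2\simeq-12.7+165\,\xi$. At $s=m^2$,
\begin{equation}\label{numbers}
\xe\simeq\underbrace{-1.21+65.3\,\xi}_{\text{one loop}}\ \ \underbrace{-\,0.22+4.2\,\xi}_{\text{two loops}}\,.
\end{equation}
The sum over free species would give $-1.21+\xi$. At $\xi=1/6$ that is about $-1$, whereas \eqref{numbers} is about $+10$.

\section{Running vacuum connection}\label{sec:RVM}

In the adiabatic vacuum, $\langle T_{\mu\nu}\rangle=-E(m^2)g_{\mu\nu}-F(m^2)G_{\mu\nu}$ up to fourth-order terms. By \eqref{Tvac}, the coefficient of $3H^2$ in the VED is $F_M-F(m^2)$, which Taylor's formula expresses as an integral of $F''$. The RVM prescription is to set $M=H$ at each epoch~\cite{MS21,MS22}. If we adopt it, then up to fourth-order terms
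\begin{equation}\label{RVM}
\rv(H)=\rho_0+\frac{3\nu(H)}{8\pi}\,m_{\rm Pl}^2H^2,\qquad
\nu(H)=\frac{m^2}{2\pi m_{\rm Pl}^2}\int_{H^2}^{m^2}\frac{ds}{s}\left(1-\frac{s}{m^2}\right)\xe(s).
\end{equation}
The constant $\rho_0=\rL+E(m^2)$ is fixed by observation, and it cancels when two epochs are compared. For a free field and $H\ll m$ one recovers $\nu\simeq(\xib m^2/2\pi m_{\rm Pl}^2)L_H$, with $L_H\equiv\ln(m^2/H^2)$~\cite{MS22}.

With interactions, each further loop can bring another factor $L_H$, and these logarithms have to be summed. A change of $\mu$ rescales $s$ and changes $F$ only by a term linear in $s$. Hence $s^2F''(s)$ is RG invariant, which means that
\begin{equation}
\xe\big(s;g^I(\mu),\xi(\mu),\mu\big)=Z\,\xe\big(Zs;g^I(\mu'),\xi(\mu'),\mu'\big),\qquad Z\equiv\frac{m_\Phi^2(\mu')}{m_\Phi^2(\mu)}\,.
\end{equation}
We apply this with $\mu=m$ and $\mu'^2=s$ to the $O(N)$ model. There $\beta_1=2(N+8)\lambda^2$, so the coupling decreases towards the infrared and the whole range of integration is perturbative. Define
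\begin{equation}
u\equiv(N+8)\,\kappa\lambda,\qquad p\equiv\frac{N+2}{N+8}\,,\qquad x\equiv1+u\ln\frac{m^2}{s}\,.
\end{equation}
The standard one-loop solutions~\cite{BOS} are $\lambda(\mu')=\lambda/x$, $Z=x^{-p}$ and $\xib(\mu')=\xib\,x^{-p}$. Equation \eqref{ON} then gives
\begin{equation}\label{resummed}
\xe(s)\simeq N\,\xib\,x^{-2p}+\frac{N\,p\,u}{18}\,x^{-1-p}.
\end{equation}
Both the coefficient of $\xib$ and the term without $\xib$ are accurate up to relative corrections $O(\kappa\lambda)$ at fixed $x$. To leading-logarithmic accuracy, \eqref{RVM} becomes
\begin{equation}\label{nuON}
\nu(H)\simeq\frac{Nm^2}{2\pi m_{\rm Pl}^2}\left\{\xib\,\frac{(1+uL_H)^{1-2p}-1}{(1-2p)\,u}+\frac{1-(1+uL_H)^{-p}}{18}\right\},\qquad 1-2p=\frac{4-N}{N+8}\,.
\end{equation}
For $N=4$ the first fraction is to be read as $\ln(1+uL_H)/u$.

The free result holds only for $uL_H\ll1$. In the opposite regime, and for $\xib\neq0$, $|\nu|$ grows as $L_H^{(4-N)/(N+8)}$ if $N<4$ and as $\ln L_H$ if $N=4$. It tends to a constant if $N>4$. These are the logarithmic laws found by Larkin and Khmel'nitskii for the specific heat near a four-dimensional critical point~\cite{Larkin}. The reason is that, by \eqref{xirel}, the coefficient of $\xi$ in $\nu$ is governed by $E''(H^2)$, and $-E''$ plays the role of the specific heat.

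The effect is sizeable even at weak coupling. For $N=4$, $\lambda=0.13$ and $m=10^{16}$ GeV, the present value $L_H\simeq266$ is replaced by $\ln(1+uL_H)/u\simeq130$, so $\nu$ is halved. Moreover, the two terms of \eqref{resummed} carry different powers of $x$, since $p\neq1$. No value of $\xi$ can therefore switch off the running at all scales, as $\xi=1/6$ does for the free field.

\section{Discussion and conclusions}\label{sec:concl}

We have extended the off-shell renormalization of the VED from free fields to renormalizable interacting theories. The subtraction is made around a copy of the theory with all masses rescaled, which preserves gauge invariance and accommodates the Higgs mechanism. To all orders, the running \eqref{main} keeps the structure found in~\cite{MS21} and has no $m^4$ term. The constants $\xib$ and $\xib^2$ become functions of the scale.

The coefficients, on the other hand, change a great deal. In the SM, where we have computed both functions through two loops, the response of the condensate to curvature enhances the dependence on $\xi$ by a factor of about $70$. By \eqref{xi1gen}, the same mechanism operates in any grand unified theory whose masses come from a non-minimally coupled condensate. Together with the resummation \eqref{nuON}, this shows that a sum over free species is in general not a reliable estimate of the RVM coefficient.

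The results have three limitations. First, as in~\cite{MS21}, the constant $\rho_0$ is an input, so the smallness of the observed VED is not explained. Second, the identification $M=H$ is a prescription of the RVM that we have used in Sec.~\ref{sec:RVM} but not derived. The complete field equations are independent of $M$, because the running of $T^{\rm vac}_{\mu\nu}$ is matched by that of the gravitational couplings; see~\cite{Foot,Mottola} for critical discussions of the physical meaning of such running. Sections \ref{sec:offshell} to \ref{sec:two} do not depend on this identification. Third, the analysis is perturbative. In the SM the rescaled theory becomes strongly coupled when $M$ approaches the QCD scale, so our explicit coefficients apply only well above it. Evaluating \eqref{RVM} for the SM at $H=H_0$ requires a nonperturbative determination of $F(s)$, which remains open.

\section*{Appendix: Conventions and useful formulas}

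We use natural units, $G_N=1/m_{\rm Pl}^2$, the signature $(-,+,+,+)$ and the curvature conventions of~\cite{MS21}. The EMT is $T_{\mu\nu}=-(2/\sqrt{-g})\,\delta S/\delta g^{\mu\nu}$. The tensors $H^{(1)}_{\mu\nu}$ and $H^{(C)}_{\mu\nu}$ are obtained by applying $(1/\sqrt{-g})\,\delta/\delta g^{\mu\nu}$ to $\int\!\sqrt{-g}\,R^2$ and $\int\!\sqrt{-g}\,C^2$. In spatially flat FLRW spacetime,
\begin{equation}\label{FLRW}
G_{\mu\nu}u^\mu u^\nu=3H^2,\qquad H^{(1)}_{\mu\nu}u^\mu u^\nu=-18X,\qquad H^{(C)}_{\mu\nu}=0 .
\end{equation}

\subsection*{One-loop determinants}

A real bosonic field with wave operator $-\Box+Q+m^2$ contributes~\cite{Heat}
\begin{equation}\label{heat}
\mathcal L_W=\frac{1}{2(4\pi)^{n/2}}\sum_{j\ge0}\Gamma\!\left(j-\frac n2\right)m^{n-2j}\,{\rm tr}\,a_j,\qquad a_0=1,\quad a_1=\frac R6-Q .
\end{equation}
A scalar has $Q=0$, since we include its non-minimal term in the mass. A Dirac field has $Q=R/4$, ${\rm tr}\,1=4$ and an overall minus sign. For a massive gauge boson at an extremum of the potential, we use the background Feynman gauge. The vector, which has $Q=R^\mu{}_\nu$, the Goldstone field and the ghosts then share the same mass, and together they count as one vector minus one scalar.

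The weighted sums of ${\rm tr}\,a_0$ and $-{\rm tr}\,a_1/R$ are the numbers $n_i$ and $\sigma_i$ of Sec.~\ref{sec:one}. For the vector they are $n-1$ and $1-(n-1)/6$. In the basis formed by $R^2$, $C^2$ and the Euler density, the coefficient of $R^2$ in the weighted ${\rm tr}\,a_2$ at $n=4$ is $1/72$ for a scalar, $0$ for a Dirac field and $1/72$ for a massive vector.

\subsection*{Flat-space RG functions of the Standard Model}

For the potential \eqref{pot}, the $\MS$ functions are~\cite{FJJ,MartinRobertson,Martin17}
\begin{align}
b_1={}&2,\qquad b_2=12g^2+4g'^2-12y^2,\\
\gamma_1={}&12\lambda+6y^2-\tfrac92g^2-\tfrac32g'^2,\\
\beta_1={}&2\lambda\gamma_1-6y^4+\tfrac98g^4+\tfrac34g^2g'^2+\tfrac38g'^4,\\
\gamma_2={}&-60\lambda^2-72\lambda y^2+24\lambda(3g^2+g'^2)-\tfrac{27}2y^4+y^2\left(40g_3^2+\tfrac{45}4g^2+\tfrac{85}{12}g'^2\right)\nonumber\\
&-\tfrac{145}{16}g^4+\tfrac{15}8g^2g'^2+\tfrac{557}{48}g'^4,\\
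\beta_2={}&-312\lambda^3-144\lambda^2y^2+36\lambda^2(3g^2+g'^2)-3\lambda y^4+\lambda y^2\left(80g_3^2+\tfrac{45}2g^2+\tfrac{85}6g'^2\right)\nonumber\\
&+\lambda\left(-\tfrac{73}8g^4+\tfrac{39}4g^2g'^2+\tfrac{629}{24}g'^4\right)+30y^6-y^4\left(32g_3^2+\tfrac83g'^2\right)\nonumber\\
&+y^2\left(-\tfrac94g^4+\tfrac{21}2g^2g'^2-\tfrac{19}4g'^4\right)+\tfrac{305}{16}g^6-\tfrac{289}{48}g^4g'^2-\tfrac{559}{48}g^2g'^4-\tfrac{379}{48}g'^6 .
\end{align}
The one-loop running of $y$, $g$ and $g'$ gives
\begin{equation}\label{thetas}
\begin{aligned}
\theta_h&=\gamma_1, &
\theta_t&=\gamma_1-\frac{\beta_1}{\lambda}+9y^2-16g_3^2-\tfrac92g^2-\tfrac{17}6g'^2,\\
\theta_W&=\gamma_1-\frac{\beta_1}{\lambda}-\tfrac{19}3g^2,\qquad &
\theta_Z&=\gamma_1-\frac{\beta_1}{\lambda}+\frac{41g'^4-19g^4}{3(g^2+g'^2)}\,.
\end{aligned}
\end{equation}

\end{document}
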